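\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cn}[1]{\|#1\|_\circ}
\begin{document}

\title{Intrinsic Skyrmions of Arbitrary Fractional Charge in Dipolar Bose-Einstein Condensates with Weyl-Like Spin-Orbit Coupling in an Anharmonic Trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dipole-dipole interaction (DDI), spin-orbit coupling (SOC), rotation and trap anharmonicity together produce rich spin textures in two-component condensates. Liu and Ying found numerically skyrmions with charges near $1/4$, $3/4$ and other fractions, and left open whether such fractions can be intrinsic or come from the choice of integration area. We prove that ground states of the same model, with the same contact couplings, realize every non-integer real number as an intrinsic skyrmion charge. The result holds in the limit of a wide Gaussian barrier, where the atoms occupy a ring of large radius $R$. A smooth skyrmion forms at the center of the dilute hole. It is surrounded by an asymptotically charge-free annulus, so all integration areas that end in this annulus give the same charge $m+\sin^2(kR)$. The SOC strength $k$ sets the fraction, rotation selects the integer $m$, and attractive DDI makes every $m$ available. We also derive the core profile and the surrounding layers of spin flow. No symmetry ansatz is used, and the results carry over to Rashba-type SOC.
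\end{abstract}

\maketitle

\section{Introduction}

A two-component Bose-Einstein condensate (BEC) carries a pseudospin texture whose skyrmions can be controlled through interactions and rotation~\cite{Kasamatsu}. The dipole-dipole interaction (DDI)~\cite{Lahaye} and synthetic spin-orbit coupling (SOC)~\cite{Lin} add further control. With SOC, trapped ground states contain half-quantum vortices, skyrmion lattices and giant skyrmions~\cite{Wu,Hu,Aftalion}. Toroidal traps have been studied numerically~\cite{Toroidal} and through ring models~\cite{Karabulut}.

Non-integer charges have also been reported. Half skyrmions appear in spin-1 condensates~\cite{LiuLiu,Takeuchi}, and skyrmions split into fractions in easy-plane magnets~\cite{Batista}. Zamora-Zamora and Romero-Roch\'{\i}n~\cite{Zamora} obtained numerically a continuum of charges between $-1/2$ and $1/2$, using an inhomogeneous Zeeman field to impose the spin at the boundary. Fractional skyrmions have recently been prepared in light beams~\cite{Optical}. In general, the usual charge integral depends on the spin along the boundary of the integration area, and an integer is recovered by adding a boundary term~\cite{Sanchez}. A fraction found in one area may therefore change when the area is changed.

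This issue arises in the work of Liu and Ying~\cite{LiuYing} on rotating dipolar BECs with Weyl-like SOC in a harmonic-plus-Gaussian trap. Their numerical ground states show local charges near $0.25$, $0.33$, $0.6$, $0.75$ and $0.8$. They point out that further study is needed to distinguish an intrinsic fraction from an effect of overlapping areas. We know of no proof that this model has a fractional skyrmion whose charge is independent of the area.

Here we give such a proof, in the limit of a wide Gaussian barrier, and show that every non-integer real charge occurs. No Zeeman field or boundary spin is imposed. The mechanism starts from a known effect, the precession of spin during tunneling with SOC~\cite{Nguyen}. Atoms tunnel from a polarized ring toward its center, and the spins that arrive from different directions lie on a cone. The texture closes this cone in a very small core. Like hidden vortices~\cite{Wen}, the resulting skyrmion lies under the barrier, where the density is low.

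Section~\ref{model} defines the model and the meaning of an intrinsic charge. Section~\ref{effects} describes the ground state and the role of each parameter. Section~\ref{texture} gives the skyrmion charges and the scope of the result, and Sec.~\ref{concl} concludes. The proofs are in the appendices.

\section{Model and method}\label{model}

We use the dimensionless Gross-Pitaevskii model of Ref.~\cite{LiuYing}. As in Appendix A of that work, the dipoles point along $z$ and the DDI acts as a contact term in component 1. A ground state is a global minimizer of
\begin{align}
E[\Psi]={}&\int\Psi^\dagger\Big[-\tfrac12\Delta+V-\Omega L_z-ik(\sigma_x\partial_x+\sigma_y\partial_y)\Big]\Psi\notag\\
&+\frac12\int\big(\beta_1|\psi_1|^4+2\beta_{12}|\psi_1\psi_2|^2+\beta_{22}|\psi_2|^4\big)
\end{align}
among spinors $\Psi=(\psi_1,\psi_2)^T$ on the plane with $\int|\Psi|^2=1$. Here
\begin{equation}
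V=\tfrac12r^2+Ae^{-l^2r^2},\qquad \beta_1=(1+\varepsilon_{dd})\beta_{11},\qquad L_z=-i\partial_\theta .
\end{equation}
Quoted values of $\varepsilon_{dd}$ refer to the couplings $\beta_{11}=50$, $\beta_{22}=80$, $\beta_{12}=200$ of Ref.~\cite{LiuYing}.

The spin, the charge density and the charge in an area $\mathcal D$ are
\begin{equation}
\mathbf S=\frac{\Psi^\dagger\bm\sigma\Psi}{|\Psi|^2},\qquad
q=\frac1{4\pi}\mathbf S\cdot(\partial_x\mathbf S\times\partial_y\mathbf S),\qquad
Q(\mathcal D)=\int_{\mathcal D}q .
\end{equation}
Let $B_r$ be the centered disk of radius $r$. We say that a sequence of states carries an \emph{intrinsic skyrmion of charge} $Q_*$ if there are radii $a<d$ such that $\Psi$ has no zero in $B_d$ and
\begin{equation}\label{intrinsic}
d/a\to\infty,\qquad Q(B_a)\to Q_*,\qquad \int_{a<r<d}|q|\to0 .
\end{equation}
Because the last integral contains $|q|$, it follows that $Q(\mathcal D)\to Q_*$ uniformly over all measurable areas with $B_a\subset\mathcal D\subset B_d$. Neither the shape of the area nor overlap with a neighboring defect can then account for the value $Q_*$.

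When $\alpha=\ln(2Al^2)$ is positive, $V$ is smallest on the circle of radius $R=\sqrt\alpha/l$. We study the wide-barrier limit
\begin{equation}
R\to\infty\quad\text{with}\quad \alpha>0,\quad K=kR,\quad \omega=\Omega R^2\quad\text{fixed}.
\end{equation}
The tunneling length at the top of the barrier is
\begin{equation}
\xi=[2V(0)-2V(R)]^{-1/2}=\frac1R\sqrt{\frac{\alpha}{e^\alpha-1-\alpha}} .
\end{equation}
We fix $\beta_{12},\beta_{22}>0$ and write
\begin{equation}
\beta_1=\beta_0-\frac{g}{c_\alpha R},\qquad c_\alpha=\frac{(2\alpha)^{1/4}}{(2\pi)^{3/2}} .
\end{equation}
The constants $\beta_0$ and $g$ are fixed in one of two regimes.
\begin{itemize}
\item[(a)] $g=0$ and $0\le\beta_0<\min(\beta_{12},\beta_{22})$. This is $-1\le\varepsilon_{dd}<0.6$.
\item[(b)] $g>0$ and $\beta_0=0$. This is $\varepsilon_{dd}=-1-g/(c_\alpha\beta_{11}R)$.
\end{itemize}

We write $\av\cdot$ for the average over $\theta$ and $I_n$ for the modified Bessel functions. Finally, $u(r)>0$ is the normalized ground state of a one-component condensate in the trap $V$, with coupling $\beta_0$ and without SOC or rotation.

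\section{The effects of anharmonicity, SOC, rotation and DDI}\label{effects}

\subsection{The effect of anharmonicity: ring, barrier and core}

The Gaussian barrier divides the ground state into three regions. All three are determined by one function $f(\theta)$, which minimizes the ring energy
\begin{equation}\label{ring}
\mathcal R[f]=\tfrac12\av{|(-i\partial_\theta-\omega)f|^2}-\tfrac g2\av{|f|^4},\qquad \av{|f|^2}=1 .
\end{equation}
For $\mathbf y\in\mathbb R^2$ define
\begin{equation}
G[f](\mathbf y)=\av{e^{y_1\cos\theta+y_2\sin\theta}f(\theta)} .
\end{equation}

\begin{theorem}\label{shape}
In regimes (a) and (b), ground states exist for large $R$. Every sequence of ground states with $R\to\infty$ has a subsequence on which the following hold, for some minimizer $f$ of $\mathcal R$.

(i) On the ring, $\Psi-u\,(f,0)^T\to0$ in $L^2(\mathbb R^2)$.

(ii) Under the barrier, there is a constant $T$ such that, whenever $a/\xi\to\infty$,
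\begin{equation}\label{barrier}
\frac{\Psi}{u}-f(\theta)\begin{pmatrix}\cos k(R-r)\\ ie^{i\theta}\sin k(R-r)\end{pmatrix}\to0
\quad\text{uniformly for } a\le r\le R-2T .
\end{equation}

(iii) In the core, locally uniformly together with first derivatives,
\begin{equation}\label{core}
\frac{\Psi(\xi\mathbf y)}{u(0)}\to\Xi(\mathbf y)=
\begin{pmatrix}\cos K\;G[f](\mathbf y)\\ i\sin K\;G[e^{i\theta}f](\mathbf y)\end{pmatrix}.
\end{equation}
\end{theorem}

Part (i) is a dimensional reduction of the usual kind (Appendix~\ref{appring}). It gives no information on the spin in the hole, which holds exponentially little norm. Parts (ii) and (iii) supply this information through estimates relative to $u$ (Appendix~\ref{apptransport}).

\subsection{The effect of SOC}

The contact interactions polarize the ring, so the SOC does not appear in Eq.~\eqref{ring}. Under the barrier the interactions are negligible, and the SOC rotates the spin about the radial direction by $2k$ per unit length. The spins reaching the core lie on a cone with $S_z=\cos2K$. This cone encloses the fraction $\sin^2K$ of the Bloch sphere.

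\subsection{The effect of rotation}

Rotation selects the winding number of $f$. For $g=0$ and $|\omega-m|<1/2$ with $m$ an integer, the minimizer is $e^{im\theta}$ up to a phase. For any $g$ and $\omega=m$, multiplication by $e^{-im\theta}$ reduces Eq.~\eqref{ring} to the case $\omega=0$.

\subsection{The effect of DDI}\label{ddi}

Repulsive DDI decides which component fills the ring. The time reversal $\Psi\mapsto(\psi_2^*,-\psi_1^*)^T$ preserves the SOC, exchanges $\beta_1$ and $\beta_{22}$, and reverses $\Omega$, $\mathbf S$ and $q$. It maps the range $\varepsilon_{dd}>0.6$ into regime (a).

Attractive DDI breaks the rotational symmetry of the ring through the well-known soliton transition~\cite{Carr}. We use Proposition 3.2 of Ref.~\cite{GLT}, which in our units states the following for $\omega=m$. If $0<g\le1/4$, the minimizer of $\mathcal R$ is $e^{im\theta}$ up to a phase. If $g>1/4$, it is unique up to a phase and a rotation, and
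\begin{equation}\label{dn}
f\propto e^{im\theta}\,\mathrm{dn}(\mathbb K\theta/\pi).
\end{equation}
Here $\mathbb K$ is the complete elliptic integral, and the elliptic modulus increases bijectively from $0$ to $1$ as $g$ increases from $1/4$ to $\infty$.

\section{Spin texture}\label{texture}

\subsection{Intrinsic skyrmions of arbitrary fractional charge}

\begin{theorem}\label{main}
For each integer $m$ there is $g_m>1/4$, and for each $g\in(1/4,g_m)$ there is $\delta>0$, such that the following holds. Let $\sin2K\ne0$, and assume either
\begin{itemize}
\item regime (a), with $m=0$ and $|\omega|<1/2$, or
\item regime (b), with $1/4<g<g_m$ and $|\omega-m|<\delta$.
\end{itemize}
Then every sequence of ground states with $R\to\infty$ carries an intrinsic skyrmion of charge
\begin{equation}\label{Q}
Q_*=m+\sin^2(kR).
\end{equation}
Equation~\eqref{intrinsic} holds for all radii with $a/\xi\to\infty$, $d/a\to\infty$ and $d/R\to0$. In particular, every non-integer real number is the charge of an intrinsic skyrmion in ground states of the model.
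\end{theorem}

The proof is in Appendices~\ref{appcharge} and~\ref{appzeros}. The integration area may have any size between the scales $\xi\sim1/R$ and $R$, and these differ by a factor of order $R^2$.

\subsubsection{Quarter and three-quarter skyrmions}

In regime (a) with $|\omega|<1/2$ we have $f=1$. In polar coordinates $(s,\vartheta)$ for $\mathbf y$, the core spinor and its charge within radius $s$ are
\begin{equation}
\Xi=\begin{pmatrix}\cos K\,I_0(s)\\ ie^{i\vartheta}\sin K\,I_1(s)\end{pmatrix},\qquad
Q_{\rm core}(s)=\frac{\sin^2K\,I_1(s)^2}{\cos^2K\,I_0(s)^2+\sin^2K\,I_1(s)^2}.
\end{equation}
This is a Bloch-type texture whose charge saturates at $\sin^2K$. It is a quarter skyrmion for $kR=\pi/6$, a half skyrmion for $kR=\pi/4$ and a three-quarter skyrmion for $kR=\pi/3$. These values hold throughout $-1\le\varepsilon_{dd}<0.6$ and need no rotation. By Sec.~\ref{ddi}, they change sign for $\varepsilon_{dd}>0.6$.

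\subsubsection{Fractional skyrmions of large charge}

An axisymmetric state has $Q(B_r)=[S_z(0)-S_z(r)]/2$, so its charge cannot exceed one in magnitude. Any further circulation sits in zeros common to both components. The modulation~\eqref{dn} separates the zeros of the two components, and the whole winding $m$ then becomes skyrmion charge. For example, $\Omega R^2=3$ and $kR=\pi/6$ give $Q_*=13/4$ when $g$ is slightly above $1/4$.

\subsubsection{Layers of spin flow around the skyrmion}

Under the assumptions of Theorem~\ref{main}, for fixed $r/R\in(0,1)$,
\begin{equation}\label{layers}
\mathbf S\to\cos[2k(R-r)]\,\mathbf e_z+\sin[2k(R-r)]\,\mathbf e_\theta,\qquad
Q(B_r)\to m+\sin^2k(R-r).
\end{equation}
The in-plane spin reverses its circulation across layers of width $\pi/(2|k|)$. This is an explicit counterpart of the layers seen in Ref.~\cite{LiuYing}. The region between the core and the ring holds the charge $-\sin^2K$, which restores the integer $m$ at the ring. Thus the same state contains both kinds of fraction. The fraction in a disk of radius comparable to $R$ depends on that radius, while the fraction~\eqref{Q} is intrinsic.

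\subsection{Density at the skyrmion and scope of the result}

The density around the core is $O(e^{-cR^2})$, so direct imaging at large $R$ would be difficult. Some dilution is unavoidable. Suppose that $\Psi$ has no zero in $B_d$, and that $Q(B_r)$ stays at distance at least $\nu\le1/2$ from the integers for $a<r<d$. Appendix~\ref{appcharge} shows that
\begin{equation}\label{cost}
\frac12\int_{a<r<d}|\nabla\Psi|^2\ \ge\ \pi\nu(1-\nu)\,\ln\frac da\ \inf_{a<r<d}|\Psi|^2 .
\end{equation}
At bounded kinetic energy, any intrinsic fractional skyrmion therefore has a minimum density that tends to zero.

The charges in Theorem~\ref{main} are limits as $R\to\infty$. They vary continuously with $kR$ and are not quantized. The trap simulated in Ref.~\cite{LiuYing} has $2Al^2=0.32<1$, so the theorem does not classify the individual numerical states shown there.

\subsection{Rashba-type SOC}

The standard spin rotation $(\psi_1,\psi_2)\mapsto(\psi_1,-i\psi_2)$ turns the Weyl-like SOC into the Rashba-type SOC and preserves the other terms. It rotates the in-plane spin by a right angle and leaves $q$ unchanged. Theorem~\ref{main} therefore holds for Rashba-type SOC as well, with N\'eel-type textures in place of Bloch-type ones.

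\section{Conclusions}\label{concl}

We have proved that the dipolar two-component BEC with Weyl-like SOC has ground-state skyrmions whose fractional charge is independent of the integration area in the wide-barrier limit. The charge is $m+\sin^2(kR)$. It includes the quarter and three-quarter values and reaches every non-integer real number.

The anharmonicity separates the size of the core from that of the compensating texture, and the SOC fixes the fraction. Rotation fixes the winding, which attractive DDI converts into skyrmion charge. Strong repulsive DDI reverses the sign. The extension to the fully nonlocal DDI remains open.

\appendix

\section{Rescaled energy and reduction to the ring}\label{appring}

\subsection{Rescaling}

In the appendices we replace $\Psi(\mathbf r)$ by $R\Psi(R\mathbf r)$, and likewise for $u$. We also subtract $V(R)$ from the energy and multiply it by $R^2$. The ring is now at $r=1$, and the core length is $\hat\xi=\xi/R=R^{-2}[2U(0)]^{-1/2}$, where
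\begin{equation}
U(r)=\frac{e^{\alpha(1-r^2)}-1-\alpha(1-r^2)}{2\alpha},\qquad c(r-1)^2\le U\le C(r-1)^2 .
\end{equation}
The positive constants $c,C$ do not depend on $R$, which is always large. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^2)$ and $\cn h=\av{|h|^2}^{1/2}$.

The one-body Hamiltonian becomes $-\frac12D^2+R^4U+M$, with
\begin{equation}
D=\nabla+i\mathcal B,\qquad \mathcal B=K(\sigma_x,\sigma_y)-\omega(-y,x),\qquad M=-\tfrac12\mathcal B\cdot\mathcal B .
\end{equation}
Note that $|\mathcal B|^2+|M|\le C(1+U)$. The radial part of $D$ is $D_r=\partial_r+iK\sigma_r$, where $\sigma_r=\sigma_x\cos\theta+\sigma_y\sin\theta$.

Since $\beta_1\ge-C/R$, Ladyzhenskaya's inequality $\int|h|^4\le C\|h\|^2\|\nabla h\|^2$ gives
\begin{equation}\label{coercive}
E[\Psi]\ge c\Big(\|\nabla\Psi\|^2+R^4\int U|\Psi|^2\Big)-C .
\end{equation}
Minimizing sequences are therefore compact in $L^2\cap L^4$, and ground states exist. They are smooth and satisfy
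\begin{equation}\label{GP}
\big(-\tfrac12D^2+R^4U+M+W\big)\Psi=\mu\Psi,
\end{equation}
where $W=\mathrm{diag}(\beta_1|\psi_1|^2+\beta_{12}|\psi_2|^2,\ \beta_{12}|\psi_1|^2+\beta_{22}|\psi_2|^2)$.

\subsection{The scalar profile}

The function $u$ solves $-\frac12\Delta u+(R^4U+\beta_0u^2)u=\mu_0u$. Let $E_0$ be its energy, and put
\begin{equation}
b=\frac{u'}u,\qquad \tau(r)=\frac1{ru(r)^2}\int_0^r su(s)^2\,ds .
\end{equation}

\begin{lemma}\label{scalar}
We have $E_0,\mu_0\le CR^2$, $u^2\le CR$ and $\int u^4=c_\alpha R+o(R)$. For each fixed $L$, $u^2\ge c_LR$ on $|r-1|\le L/R$. On $r\le1/2$, $u\le Ce^{-cR^2}$. There is a constant $T$ such that, for $r\le1-T/R$,
\begin{equation}\label{drift}
b(r)\ge c(1-r)\frac{R^4r}{1+R^2r},\qquad \tau(r)\le\frac{C}{R^2(1-r)} .
\end{equation}
\end{lemma}

\begin{proof}
In the variable $t=R(r-1)$ we have $R^2U\to\alpha t^2$. The normalized ground state of $-\frac12\partial_t^2+\alpha t^2$ is $\gamma(t)=(2\alpha/\pi^2)^{1/8}\exp(-\sqrt{\alpha/2}\,t^2)$. Using it as a trial function gives $E_0\le R^2(\sqrt{\alpha/2}+o(1))$, and $\mu_0\le2E_0$.

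The functions $\sqrt{2\pi/R}\,u(1+t/R)$ are thus bounded in $H^1_{\rm loc}$, and the mass in $|t|>L$ is at most $C/L^2$. Any limit is nonnegative and normalized, with oscillator energy at most $\sqrt{\alpha/2}$. It therefore equals $\gamma$, and the convergence is locally uniform. This gives the lower bound on $u^2$. For $r\ge1/2$ we have $u^2\le C\|u\|\|\nabla u\|\le CR$.

For $T$ large and $r\le1-T/R$,
\[
b'+b/r+b^2=2(R^4U+\beta_0u^2-\mu_0)\ge c_1R^4(1-r)^2 .
\]
Let $b_0$ be the proposed lower bound in Eq.~\eqref{drift}. Since $(1+R^2r)^{-1}\le1-r$ in this range,
\[
b_0'+b_0/r+b_0^2\le(2c+c^2)R^4(1-r)^2 .
\]
For small $c$, the function $Z=r(b-b_0)$ obeys $Z'+(b+b_0)Z\ge0$ and $Z(0)=0$. Hence $b\ge b_0$. Integrating $b$ over $[1/2,3/4]$ gives the exponential bound on $r\le1/2$. Now $u^2\le CR$ everywhere, so $R^{-1}\int u^4\to(2\pi)^{-1}\int\gamma^4=c_\alpha$.

Finally, $\tau'+(1/r+2b)\tau=1$, $\tau(0)=0$ and $1/r+2b\ge cR^2(1-r)$. The increasing function $1/[cR^2(1-r)]$ is a supersolution of this equation, so it bounds $\tau$.
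\end{proof}

\subsection{The ring limit}

Write a ground state as $\Psi=uv$.

\begin{lemma}\label{ringlemma}
We have $\|u\nabla v\|\le C$ and $|\mu-\mu_0|\le CR$. Along a subsequence, Theorem~\ref{shape}(i) holds, and there are radii $r_*\in[1-2T/R,\,1-T/R]$ with
\begin{equation}\label{good}
\cn{\partial_\theta v(r_*)}\le C,\qquad \cn{v(r_*)-(f,0)^T}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
We split the energy in the manner of Lassoued and Mironescu~\cite{LM}. Integration by parts with the equation for $u$ gives
\begin{equation}\label{split}
E[uv]-E_0=\int u^2\big(\tfrac12|Dv|^2+v^\dagger Mv\big)
+\frac12\int u^4\big[\beta_0(|v|^2-1)^2+\mathcal P(v)\big]
-\frac g{2c_\alpha R}\int|uv_1|^4,
\end{equation}
where
\[
\mathcal P(v)=2(\beta_{12}-\beta_0)|v_1v_2|^2+(\beta_{22}-\beta_0)|v_2|^4\ge c|v_2|^4 .
\]

\emph{Upper bound.} Put $v_f=\chi(r)e^{iK(1-r)\sigma_r}(f,0)^T$, where the cutoff $\chi$ vanishes for $r\le1/4$ and equals one for $r\ge1/2$. Choose $f$ to minimize $\mathcal R$, and choose a plane wave if $g=0$. For $r\ge1/2$, both $D_rv_f$ and $\beta_0(|v_f|^2-1)$ vanish. Also $\int u^4\mathcal P(v_f)\le CR\int u^2(r-1)^2\to0$. The cutoff and the normalization cause exponentially small errors, and the remaining terms concentrate at $r=1$. Thus
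\begin{equation}\label{upper}
E[\Psi]-E_0\le\min\mathcal R-\tfrac12(K^2+\omega^2)+o(1).
\end{equation}

\emph{A priori bounds.} Suppose that $\|h\|\le C$ and $\|\nabla h\|^2+R^4\int U|h|^2\le CR^2$. This is true of $uv_f$, and of $\Psi$ by Eqs.~\eqref{coercive} and~\eqref{upper}. We claim that
\begin{equation}\label{L4}
\int|h|^4\le CR\,\|h\|^2\big(1+\|r^{-1}\partial_\theta h\|\big)+C .
\end{equation}
On $1/2<r<2$ the integral is at most $C\int\sup_r|h|^2d\theta\int\sup_\theta|h|^2dr$. The one-dimensional Sobolev inequality in each variable gives the first term. A smooth cutoff of $h$ to the region away from $r=1$ has squared norm $O(R^{-2})$ and squared gradient norm $O(R^2)$. Ladyzhenskaya's inequality then gives the second term.

Let $X=\|u\nabla v\|$, so that $\|r^{-1}\partial_\theta\Psi\|\le X$. Equations~\eqref{split}--\eqref{L4} give $X^2/4-C(1+X)\le C$. Hence $X\le C$, $\int|\Psi|^4\le CR$ and $|E[\Psi]-E_0|\le C$. A chemical potential differs from the energy by the interaction energy, so $|\mu-\mu_0|\le CR$.

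\emph{Lower bound.} Put $\hat v(t,\theta)=v(1+t/R,\theta)$. On each strip $|t|\le L$, Lemma~\ref{scalar} and the preceding bounds give
\[
\int\big(|\hat v|^2+|\partial_\theta\hat v|^2+R^2|\partial_t\hat v|^2+R|\hat v_2|^4\big)\,dt\,d\theta\le C_L .
\]
Along a subsequence, $\hat v$ converges on every strip, weakly in $H^1$ and strongly in $L^2$. The limit has the form $(f(\theta),0)^T$, with a possibly different $f\in H^1$. The mass outside the strip is at most $C/L^2$. Hence $\av{|f|^2}=1$, $\|\Psi-u(f,0)^T\|\to0$ and $\|\Psi-uv_f\|\to0$.

Applying Eq.~\eqref{L4} to $\Psi-uv_f$ shows that the last term of Eq.~\eqref{split} tends to $-\frac g2\av{|f|^4}$. The term containing $M$ converges because $\int U|\Psi|^2\to0$. We drop the radial kinetic term and the nonnegative quartic terms, and use weak lower semicontinuity in the angular term. This gives
\[
\liminf(E[\Psi]-E_0)\ge\mathcal R[f]-\tfrac12(K^2+\omega^2).
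\]
By Eq.~\eqref{upper}, $f$ minimizes $\mathcal R$.

Averaging over $-2T\le t\le-T$ yields $r_*$ with the first property in Eq.~\eqref{good}. The second follows because $\cn{\hat v(t)-\hat v(t')}\le C/R$ on this strip.
\end{proof}

\begin{lemma}\label{sup}
We have $|\Psi|^2\le CR$ on $B_1$.
\end{lemma}

\begin{proof}
Kato's inequality and Eq.~\eqref{GP} give
\[
\Delta|\Psi|\ge\big(R^4U-CR^2-C|\Psi|^2/R\big)|\Psi| .
\]
In particular $(1-\Delta)|\Psi|$ is bounded above by an $L^2$ function, so $N=\sup|\Psi|^2$ is finite.

We use the local estimate for subsolutions~\cite{GT}. If $h\ge0$ and $\Delta h\ge-\ell^{-2}h$, then $h^2$ at a point is at most $C\ell^{-2}$ times its integral over the disk of radius $\ell$ about that point. This first gives $N\le C(R^2+N/R)$, so $N\le CR^2$. We may therefore take $\ell=c/R$.

For a point with $1/2\le r\le1$, the disk lies in a sector of angle $C/R$. Its mass is at most
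\[
\frac CR\int_{1/4}^2\sup_\theta|\Psi|^2\,dr\le\frac CR\big(1+\|u\nabla v\|^2\big)\le\frac CR .
\]
This proves the claim for $1/2\le r\le1$. On $B_{1/2}$ the function $|\Psi|$ is subharmonic, and the maximum principle applies.
\end{proof}

\section{Spin transport through the barrier}\label{apptransport}

Dividing Eq.~\eqref{GP} by $u$ gives
\begin{equation}\label{veq}
D^2v+2bD_rv=\mathcal Vv,\qquad \mathcal V=2(M+W-\beta_0u^2+\mu_0-\mu).
\end{equation}
Lemmas~\ref{scalar}--\ref{sup} show that $|\mathcal V|\le CR$ on $B_1$.

\subsection{Angular estimate}

\begin{lemma}\label{angular}
We have $\cn{v(r)}+\cn{\partial_\theta v(r)}\le C$ for all $r\le r_*$.
\end{lemma}

\begin{proof}
The operator $J=-i\partial_\theta+\sigma_z/2$ commutes with $D^2$, $D_r$ and $M$. Also $[J,W]=-i\partial_\theta W$, and
\[
|(\partial_\theta W)v|\le C|\Psi|^2|\partial_\theta v|\le CR(|v|+|Jv|).
\]
Hence $z=(v,Jv)$ satisfies $|D^2z+2bD_rz|\le CR|z|$. Since $\mathcal B$ is Hermitian,
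\[
(\Delta+2b\partial_r)|z|^2=2|Dz|^2+2\,\mathrm{Re}\,z^\dagger(D^2z+2bD_rz)\ge-CR|z|^2 .
\]
Thus $Y(r)=\av{|z|^2}$ obeys $(ru^2Y')'\ge-CR\,ru^2Y$. Let $Y_{\max}$ be its maximum on $[0,r_*]$. Integration from the origin gives $Y'\ge-CR\,\tau Y_{\max}$. A second integration, with Eq.~\eqref{drift}, gives
\[
Y_{\max}\le Y(r_*)+C\frac{\ln R}{R}\,Y_{\max}.
\]
The last term can be absorbed, and $Y(r_*)\le C$ by Eq.~\eqref{good}.
\end{proof}

\subsection{Radial estimate}

We remove the precession by setting $w=e^{iKr\sigma_r}v$. This transformation is smooth at the origin because $r\sigma_r=x\sigma_x+y\sigma_y$. The subscripts $r,\theta$ on $w$ denote derivatives.

\begin{lemma}\label{radial}
For $\hat\xi\le a\le1/2$,
\[
\int_a^{1/2}\cn{w_r}\,dr\le C\sqrt{\hat\xi/a},\qquad
\int_{1/2}^{r_*}\cn{w_r}\,dr\le C\frac{\ln R}R .
\]
\end{lemma}

\begin{proof}
The transformation turns $D$ into $\nabla+i\mathcal A$, where $\mathcal A$ is smooth, independent of $R$ and has no radial component. Hence $\mathcal A(0)=0$, and $\mathcal A\cdot\nabla$ is a bounded matrix times $\partial_\theta$ on $B_1$. Equation~\eqref{veq} and Lemma~\ref{angular} give, for $r\le r_*$,
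\[
\Delta w+2bw_r=h,\qquad \cn h\le CR,\qquad \cn w+\cn{w_\theta}\le C .
\]
Consider the Pohozaev-type quantity $\Pi=r^2\cn{w_r}^2-\cn{w_\theta}^2$. Integration by parts in $\theta$ shows that
\[
\Pi'=2r^2\,\mathrm{Re}\av{w_r^\dagger\Delta w}\le-3r^2b\cn{w_r}^2+\frac{r^2}{b}\cn h^2 .
\]
We have $\Pi(0)=0$ and $\Pi\ge-C$. By Eq.~\eqref{drift}, $r^2/b\le C/[R^2(1-r)]$. Therefore, for $s\le r_*$,
\[
\int_0^sr^2b\cn{w_r}^2\,dr\le C\Big(1+\ln\frac1{1-s}\Big).
\]
Equation~\eqref{drift} also gives
\[
\int_a^{1/2}\frac{dr}{r^2b}\le C\frac{\hat\xi}a,\qquad
\int_{1/2}^{r_*}\frac{dr}{r^2b}\le C\frac{\ln R}{R^2}.
\]
The Cauchy-Schwarz inequality, with $s=1/2$ and $s=r_*$, proves the two claims.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{shape}}

Let $F=e^{iK\sigma_r}(f,0)^T=f\,(\cos K,\ ie^{i\theta}\sin K)^T$. By Eq.~\eqref{good} and Lemma~\ref{radial}, $\cn{w(r)-F}\le C(\hat\xi/a)^{1/2}+o(1)$ for $a\le r\le r_*$. On a circle, $\sup|h|^2\le C\cn h(\cn h+\cn{\partial_\theta h})$. Hence
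\begin{equation}\label{uniform}
\sup_{a\le r\le r_*,\ \theta}|w-F|\le C(\hat\xi/a)^{1/4}+o(1).
\end{equation}
This proves part (ii).

For part (iii), use the variable $\mathbf y=\mathbf r/\hat\xi$. We have $2\hat\xi^2R^4U\to1$ locally uniformly, and the other lower-order coefficients in the equations for $u$ and $\Psi$ tend to zero. The radial equation gives $u(\hat\xi s)/u(0)\to I_0(s)$. Since $|v|\le C$ by Lemma~\ref{angular}, the functions $\Psi(\hat\xi\mathbf y)/u(0)$ are locally bounded. Interior elliptic estimates~\cite{GT} make them precompact in $C^1_{\rm loc}$.

Any limit solves $\Delta\Xi=\Xi$ in the plane, so $\Xi=\sum_nc_nI_{|n|}(s)e^{in\vartheta}$. By Eq.~\eqref{uniform}, $\Xi(s,\cdot)/I_0(s)\to F$ as $s\to\infty$. Since $I_{|n|}/I_0\to1$, the $c_n$ are the Fourier coefficients of $F$. The identity $G[e^{in\theta}]=I_{|n|}(s)e^{in\vartheta}$ now gives Eq.~\eqref{core}. \hfill$\square$

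\section{Topological charge}\label{appcharge}

Where $\Psi\ne0$, the density $2\pi q$ is the curl of $\mathrm{Im}(\Psi^\dagger\nabla\Psi)/|\Psi|^2$. If $\Psi$ has no zero in the closed disk, Stokes' theorem gives
\begin{equation}\label{stokes}
Q(B_r)=\Big\langle\frac{\mathrm{Im}\,\Psi^\dagger\partial_\theta\Psi}{|\Psi|^2}\Big\rangle .
\end{equation}

\subsection{Proof of Theorem~\ref{main}}

Appendix~\ref{appzeros} shows that, under the assumptions of the theorem, every minimizer $f$ has the following property.

\medskip\noindent
(Z) \emph{The function $f$ has no zero and has winding number $m$. The functions $G[f]$ and $G[e^{i\theta}f]$ have no common zero.}
\medskip

It suffices to argue along the subsequences of Theorem~\ref{shape}. Since $|F|=|f|$, Eq.~\eqref{uniform} gives $|v|=|w|\ge c$ on $s_0\hat\xi\le r\le r_*$, for a large fixed $s_0$ and all large $R$. Property (Z) and $\sin2K\ne0$ imply that $\Xi$ has no zero. By Theorem~\ref{shape}(iii), $\Psi$ then has no zero in $B_{r_*}$.

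We have $|q|\le|\partial_rv||\partial_\theta v|/(\pi r|v|^2)$ and $|\partial_rv|\le|w_r|+|K||w|$. Lemmas~\ref{angular} and~\ref{radial} give, for $s_0\hat\xi\le a<d\le1/2$,
\begin{equation}\label{variation}
\int_{a<r<d}|q|\le C\int_a^d(\cn{w_r}+1)\,dr\le C\Big(\sqrt{\hat\xi/a}+d\Big).
\end{equation}
In the original units the bound is $C(\sqrt{\xi/a}+d/R)$. This proves the last condition in Eq.~\eqref{intrinsic}.

For fixed $s$, Theorem~\ref{shape}(iii) shows that $Q(B_{s\hat\xi})$ tends to the expression~\eqref{stokes} for $\Xi$ at radius $s$. Since $0\le I_{|n|}/I_0\le1$, dominated convergence gives $\Xi(s,\cdot)/I_0(s)\to F$ in $H^1$ of the circle. As $s\to\infty$, the charge therefore tends to
\[
\Big\langle\frac{\mathrm{Im}\,F^\dagger F'}{|F|^2}\Big\rangle=\av{\mathrm{Im}(f'/f)}+\sin^2K=m+\sin^2K .
\]
By Eq.~\eqref{variation}, $|Q(B_a)-Q(B_{s\hat\xi})|\le C(s^{-1/2}+a)$. Taking $R\to\infty$ and then $s\to\infty$ proves Eq.~\eqref{Q}. \hfill$\square$

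At a fixed rescaled radius in $(0,1)$, $v$ converges uniformly and weakly in $H^1$ of the circle. Inserting Eq.~\eqref{barrier} into $\mathbf S$ and into Eq.~\eqref{stokes} gives Eq.~\eqref{layers}.

\subsection{Proof of the density bound}

Equation~\eqref{cost} is an instance of the isoholonomic inequality~\cite{Iso}, and we include a short proof. On a circle, multiply $\Psi/|\Psi|$ by a periodic phase to obtain a unit spinor $\phi$ with $\mathrm{Im}\,\phi^\dagger\phi'$ constant and equal to $Q=Q(B_r)$. The squared norms of the Fourier coefficients of $\phi$ form a probability distribution on the integers with mean $Q$. Its variance is at least $\nu(1-\nu)$, because $(n-j)(n-j-1)\ge0$ for all integers $n$, where $j=\lfloor Q\rfloor$. Hence
\[
\av{|\partial_\theta\Psi|^2}\ge\min_\theta|\Psi|^2\,\av{|\phi'|^2-Q^2}\ge\nu(1-\nu)\min_\theta|\Psi|^2 .
\]
Integrating against $\pi\,dr/r$ gives Eq.~\eqref{cost}.

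\section{Absence of common zeros in the core}\label{appzeros}

In regime (a) with $|\omega|<1/2$, we have $f=1$ up to a phase and $G[1]=I_0>0$. Thus (Z) holds.

In regime (b), first let $\omega=m$. Let $p$ be the elliptic nome in Eq.~\eqref{dn}, so that $p\to0$ as $g\downarrow1/4$. Up to a constant and a rotation, $f=e^{im\theta}\eta$ with $\eta>0$. The Fourier series and the product formula for dn~\cite{DLMF} give
\begin{equation}\label{series}
\eta=\sum_{j\in\mathbb Z}\frac{2p^{|j|}}{1+p^{2|j|}}e^{ij\theta},\qquad
\ln\eta=\text{const}+\sum_{j=1,3,5,\dots}h_j\cos j\theta,\qquad
h_j=\frac{4p^j}{j(1-p^{2j})} .
\end{equation}
Put $G_n=G[e^{in\theta}\eta]$.

\begin{lemma}\label{zeros}
For each integer $n$ and all sufficiently small $p>0$, the functions $G_n$ and $G_{n+1}$ have no common zero.
\end{lemma}

\begin{proof}
Since $G_{-n}=G_n^*$ and $G_0>0$, we may take $n\ge1$.

\emph{Location of the zeros.} By Eq.~\eqref{series},
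\[
|G_n-I_n(s)e^{in\vartheta}|\le2\sum_{j\ne n}p^{|j-n|}I_{|j|}(s).
\]
For $s\ge1$ the right side is at most $CpI_0$, while $I_n\ge cI_0$. For $Lp\le s\le1$ with $L\ge1$, it is at most $C(p+1/L)s^n$, while $I_n\ge cs^n$. For a large fixed $L$ and small $p$, all zeros of $G_n$ therefore lie in $s\le Lp$.

Put $se^{i\vartheta}=2p\zeta$. Uniformly for bounded $\zeta$,
\[
p^{-n}G_n\to P_n(\zeta)=\frac{\zeta^n}{n!}+2\sum_{j=0}^{n-1}\frac{\zeta^j}{j!} .
\]

\emph{The case $n\ge2$.} It suffices to show that $P_n$ and $P_{n+1}$ have no common root. We have
\[
P_{n+1}'=P_n,\qquad P_{n+1}-P_n=\frac{\zeta^n(\zeta+n+1)}{(n+1)!},\qquad P_{n+1}(0)=2 .
\]
The only candidate is thus $\zeta=-n-1$. Integrating the derivative of $e^tP_{n+1}(-t)$ gives
\[
e^{n+1}P_{n+1}(-n-1)=2+(-1)^n\Lambda_n,\qquad
\Lambda_n=\int_0^{n+1}\frac{e^tt^n(n+1-t)}{(n+1)!}\,dt>\frac{(n+1)^{n+1}}{(n+2)!}.
\]
For even $n$ the value is positive. The last fraction increases with $n$ and equals $256/120>2$ at $n=3$, so the value is negative for odd $n\ge3$.

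\emph{The case $n=1$.} Here $P_1$ and $P_2$ share the root $-2$, and a higher order is needed. We have $G_1=(\partial_{y_1}+i\partial_{y_2})G_0$, and $G_0$ is real, strictly convex and even in $y_2$. A zero of $G_1$ thus has $y_2=0$, and $y_1=O(p)$ by the first step. At this point $e^{y_1\cos\theta}\eta$ is a positive multiple of $e^H$, where
\[
H=\epsilon\cos\theta+h_3\cos3\theta+h_5\cos5\theta+\cdots,\qquad \epsilon=y_1+h_1=O(p).
\]
Since $H(\theta+\pi)=-H(\theta)$, the equation $G_1=0$ reads
\[
0=\av{\cos\theta\,\sinh H}=\epsilon/2+O\big((|\epsilon|+p^3)^3\big).
\]
Hence $\epsilon=O(p^9)$ and $H=O(p^3)$. At the same point, $G_2$ is a positive multiple of
\[
\av{\cos2\theta\,\cosh H}=\tfrac14h_3h_5+O(p^{12})=\tfrac4{15}p^8+O(p^{12}),
\]
which is nonzero for small $p$.
\end{proof}

Lemma~\ref{zeros} with $n=m$ defines $g_m$ and proves (Z) for $\omega=m$ and $1/4<g<g_m$.

It remains to let $\omega$ vary. If $f\in H^1$ satisfies (Z), then $(|G[f]|+|G[e^{i\theta}f]|)/I_0$ has a positive lower bound on the plane, since it tends uniformly to $2|f|$ at infinity. Also $|G[f]-G[\tilde f]|\le I_0\sup|f-\tilde f|$. Property (Z) is therefore stable under small uniform changes of $f$.

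As $\omega\to m$ at fixed $g$, the minimizers of $\mathcal R$ are bounded in $H^1$. Every sequence of them has a subsequence that converges uniformly to a minimizer for $\omega=m$. Hence there is $\delta>0$ such that all minimizers satisfy (Z) for $|\omega-m|<\delta$.

\end{document}
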